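\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\BS}{\mathbb S}
\newcommand{\CK}{\mathcal K}
\newcommand{\D}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Critical sets in $\BR^n$ have no Borel description for $n\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\ge4$ the continua in $\BR^n$ which are critical sets of smooth functions form a complete analytic set, so that no Borel condition characterizes them. On the other hand, every compact subset of $\BR^n$ with connected complement and without isolated components, in particular every Cantor set, is the critical set of a proper smooth function.
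\end{abstract}
\maketitle

\section{}

Any closed subset of $\BR^n$ is the zero set of a smooth function, but not every one is the zero set of a differential: if $df$ vanishes on a round sphere, then it also vanishes somewhere inside. One calls $X\subset\BR^n$ {\em critical} if $X=\{df=0\}$ for some $f\in C^\infty(\BR^n)$, and {\em properly critical} if $f$ can be taken proper. The basic problem is to describe these sets in topological terms. In the plane it was solved by Norton and Pugh \cite{NP}.

Grayson and Pugh \cite{GP} proved that Antoine's necklace and most tame links in $\BR^3$ are properly critical, and they point out that their method shows that all Cantor sets in $\BR^3$ are critical. Souto \cite{Souto} found an obstruction which rules out the Whitehead continuum and all solenoids in $\BR^3$. Part of his argument works in any dimension \cite[Theorem 4.1]{Souto}: if $X\subset\BR^n$ is a critical continuum with connected complement and $\dim H_1(\BR^n\setminus X;\BR)<\infty$, then $\pi_1(N\setminus X)$ is finitely generated for every compact $n$-dimensional submanifold $N$ with $X$ in its interior.

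One would like to find the remaining obstructions and so arrive at a criterion. We show that from dimension four on this cannot be done. Let $\CK(\BR^n)$ be the Polish space of non-empty compact subsets of $\BR^n$ with the Hausdorff metric.

\begin{theorem}\label{main}
For every $n\ge4$ the critical continua form a complete analytic subset of $\CK(\BR^n)$. In particular, they do not form a Borel set.
\end{theorem}

Recall that a subset of a Polish space is {\em analytic} if it is a continuous image of a Borel set, and {\em complete analytic} if moreover every analytic subset of $\BN^\BN$ is its preimage under a continuous map. Such a set is not even the complement of an analytic set. A property of $X$ which is tested by running through countable lists, such as rational polyhedral neighborhoods or the loops and cycles in their complements, is Borel no matter how many quantifiers it involves. The conditions in Souto's theorem are of this kind. Theorem \ref{main} says that the quantifier ``there is a function'' cannot be eliminated in favor of such tests.

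A {\em tree} is a non-empty set of finite sequences of natural numbers which is closed under taking initial segments. Trees form a compact subset of $2^{\BN^{<\BN}}$, and those with an infinite branch form a complete analytic set \cite[27.1]{Kechris}. Recall also that a compact set is an {\em isolated invariant set} of a flow if it is the largest invariant subset of one of its compact neighborhoods. Theorem \ref{main} is a consequence of the following statement.

\begin{theorem}\label{family}
For $n\ge4$ there is a continuous map $T\mapsto X_T$ from trees to continua in $\BR^n$ with the following properties.
\begin{enumerate}
\item If $T$ has an infinite branch, then $X_T$ is critical.
\item If not, then $X_T$ is not an isolated invariant set of any continuous flow on $\BR^n$, and in particular it is not critical.
\item $X_T$ has dimension $\lfloor n/2\rfloor$ and connected complement. If $n\ge5$, then $\pi_1(N\setminus X_T)\simeq\pi_1(N)$ for every connected $n$-dimensional submanifold $N$ with $X_T$ in its interior.
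\end{enumerate}
\end{theorem}

The preimage of a Borel set under this map is never the set of trees with an infinite branch. Hence every countable list of Borel obstructions misses an example, even among the sets which satisfy the hypotheses and the conclusion of Souto's theorem:

\begin{corollary}
For $n\ge4$, every Borel subset of $\CK(\BR^n)$ which contains all critical continua also contains a non-critical continuum $X$ with connected complement. For $n\ge5$ one can take $X$ such that $\BR^n\setminus X$ is simply connected and $\pi_1(N\setminus X)$ is finitely generated for every compact $n$-dimensional submanifold $N$ with $X$ in its interior.\qed
\end{corollary}

The same family applies to proper functions, the main concern of \cite{GP}. It also applies to the problem of realizing compact sets dynamically, for which see \cite{BS} and the references there.

\begin{corollary}\label{cor-proper}
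For $n\ge4$ the properly critical compact sets form a complete analytic subset of $\CK(\BR^n)$. The continua which are isolated invariant sets of continuous flows, or of smooth flows, do not form a Borel set.
\end{corollary}

For compact sets with connected complement, every obstruction needs an isolated component, meaning one which is open in $X$. This is our second result. It extends the theorem of Grayson and Pugh on Antoine's necklace to higher dimensions.

\begin{theorem}\label{perfect}
Let $n\ge4$. Every non-empty compact set $X\subset\BR^n$ with connected complement and without isolated components is properly critical. In particular, so is every Cantor set in $\BR^n$, however wild.
\end{theorem}

\begin{remark}
The set $X_T$ contains a shrinking sequence of linked pairs of spheres. The two spheres of each pair are attached to two points of a curve built out of solenoids. If a path in the curve joins these points, then the complement of $X_T$ is diffeomorphic to the complement of a subset of a hyperplane. If not, a cup product survives and obstructs criticality. The curve has to fit in a hyperplane, which is why we need $n\ge4$.
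\end{remark}

Several ideas here have precedents. Coding trees into the path structure of continua is a technique of Becker and others (see \cite[\S33, \S37]{Kechris}), and trees are the usual tool for anti-classification results such as \cite{FW}. Our obstruction is a version of the Lusternik--Schnirelmann cup product argument. Cup products at infinity were used by Calcut and Haggerty \cite{CH} to show that end sums depend on the choice of rays. The merging of critical points in the proof of Theorem \ref{perfect} follows Takens \cite{Takens}.

\section{}

We start with the curves from which the sets $X_T$ are built. For compact pairs we use \v Cech cohomology with integer coefficients, and we identify $\check H^1(Y,Y')$ with the group of homotopy classes of maps $(Y,Y')\to(\BR/\BZ,0)$.

Let $\BZ_2$ be the ring of $2$-adic integers, and let $S$ be the dyadic solenoid, that is, the quotient of $\BR\times\BZ_2$ by $(s+1,\eta)\sim(s,\eta+1)$. Fix $\zeta\in\BZ_2\setminus\mathbb Q$ and distinct non-zero integers $m_j$ which converge to $\zeta$ in $\BZ_2$. Set
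$$o=[0,0],\qquad p=[0,\zeta],\qquad o_j=[0,m_j].$$
The points $o_j$ converge to $p$, and the line $s\mapsto[s,0]$ joins each of them to $o$.

\begin{lemma}\label{solenoid}
$\Hom(\check H^1(S,\{o,p\}),\BZ)=0$.
\end{lemma}

\begin{proof}
Choose a continuous $h:S\to\BR$ with $h(o)=0$ and $h(p)=1$, and let $\delta$ be the class of $h$ mod $1$. It generates the kernel of the surjection $\check H^1(S,\{o,p\})\to\check H^1(S)=\BZ[1/2]$. Since $\Hom(\BZ[1/2],\BZ)=0$, it suffices to show that every homomorphism $\lambda$ to $\BZ$ kills $\delta$.

The formula $\chi_k[s,\eta]=2^{-k}(s+\eta)$, with $\eta$ read modulo $2^k$, defines a map $S\to\BR/\BZ$. Let $\zeta_k$ be an integer congruent to $\zeta$ modulo $2^k$. The maps $\chi_0$ and $\chi_k-2^{-k}\zeta_kh$ vanish at $o$ and $p$, and
$$2^k\,[\chi_k-2^{-k}\zeta_kh]=[\chi_0]-\zeta_k\delta .$$
So $\lambda[\chi_0]\equiv\zeta_k\lambda(\delta)$ modulo $2^k$ for all $k$, which means that $\lambda[\chi_0]=\zeta\lambda(\delta)$ in $\BZ_2$. As $\zeta$ is irrational, $\lambda(\delta)=0$.
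\end{proof}

For each finite sequence $t$ of natural numbers take a copy $S_t$ of $S$, and denote its copy of $o$ by $o_t$. Delete the copy of $p$ from each $S_t$. Then glue the copy of $o_j$ in $S_t$ to the point $o_{tj}\in S_{tj}$, for all $t$ and $j$. The pieces form a locally finite closed cover of the resulting space, which is locally compact, Hausdorff and second countable. Let $K_*$ be its one-point compactification, and call the added point $p$ again.

Thus $K_*$ is a compact metrizable union of solenoids $S_t$ through $p$, and every neighborhood of $p$ contains all but finitely many of them. By the countable sum theorem it has dimension one. The Menger sponge in $[0,1]^3$ contains a copy of every such space, and it is homogeneous \cite{Anderson}. We may therefore assume that $K_*$ lies in the sponge and that the point $o:=o_\emptyset$ is the origin. For a tree $T$ set
$$K_T=\bigcup_{t\in T}S_t .$$
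Because the $S_t$ converge to $p$, this is a continuum which contains $o$ and $p$ and depends continuously on $T$.

\begin{proposition}\label{trees}
If $T$ has an infinite branch, then $K_T$ contains a path from $o$ to $p$. Otherwise $\Hom(\check H^1(K_T,\{o,p\}),\BZ)=0$.
\end{proposition}

\begin{proof}
Let $\emptyset=t_0,t_1,\dots$ be an infinite branch. There is a path in $S_{t_m}$ from $o_{t_m}$ to $o_{t_{m+1}}$, and the concatenation of these paths converges to $p$.

For the second claim, given $t\in T$, let $K_t$ be the union of the $S_s$ with $s\in T$ extending $t$, and let $G_t=\check H^1(K_t,\{o_t,p\})$. The space $K_t\setminus S_t$ is the disjoint union of the open sets $K_{tj}\setminus\{o_{tj},p\}$ with $tj\in T$. The cohomology of a compact pair is the compactly supported cohomology of the difference, so $\check H^1(K_t,S_t)=\bigoplus_jG_{tj}$. Also $\check H^2(K_t,S_t)=0$, as $K_t$ has dimension one. We obtain an exact sequence
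$$\bigoplus_{j\,:\,tj\in T}G_{tj}\longrightarrow G_t\longrightarrow\check H^1(S_t,\{o_t,p\})\longrightarrow0 .$$
By Lemma \ref{solenoid}, a non-zero homomorphism $G_t\to\BZ$ induces a non-zero homomorphism on some $G_{tj}$. Starting from a non-zero homomorphism on $G_\emptyset$, we thus produce an infinite branch.
\end{proof}

\section{}

We need three tools. The first two construct functions, and the third provides the obstruction.
\medskip

\noindent{\bf Smoothing.} To prove that $X$ is critical it is enough to find a function which is merely continuous along $X$. The argument is the usual one for Lyapunov functions; compare \cite{Conley,GP}.

\begin{lemma}\label{smoothing}
Let $X\subset\BR^n$ be compact, and let $\phi:\BR^n\to\BR$ be continuous. Suppose that $\phi$ is smooth without critical points outside $X$, and that $\phi(X)$ is nowhere dense. Then $X$ is critical. If $\phi(x)\to\infty$ as $x\to\infty$, then $X$ is properly critical.
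\end{lemma}

\begin{proof}
Let $x\notin X$. Adding to $\phi$ a small multiple of a bump function supported near $x$, we get a function $\phi_x$ with $\phi_x(x)\notin\phi(X)$ and with $\langle\nabla\phi_x,\nabla\phi\rangle>0$ outside $X$. Let $h\ge0$ be a smooth non-decreasing function on $\BR$ whose derivative is positive at $\phi_x(x)$ and vanishes near $\phi(X)$. Then $f_x=h\circ\phi_x$ is locally constant near $X$, and hence smooth on $\BR^n$. Moreover $\langle\nabla f_x,\nabla\phi\rangle$ is non-negative outside $X$ and positive on a neighborhood of $x$.

Countably many of these neighborhoods, say those of $x_1,x_2,\dots$, cover $\BR^n\setminus X$. If $\epsilon_i>0$ decreases fast enough, then $f=\sum\epsilon_if_{x_i}$ converges in $C^\infty(\BR^n)$, and $\{df=0\}=X$. For the last claim, add to $f$ a term $h\circ\phi$, where $h$ is smooth, non-decreasing, unbounded, and zero near $\phi(X)$.
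\end{proof}

\noindent{\bf Removing half-spaces.} Certain closed sets can be removed from a manifold without changing it.

\begin{lemma}\label{halfspace}
Let $M\subset\BR^n$ be open. Let $E\subset M$ be a smooth submanifold which is closed in $M$ and diffeomorphic to $\BR^k\times[0,\infty)$, with $k+1<n$. Then there is a diffeomorphism $M\setminus E\to M$ which is the identity outside any prescribed neighborhood of $E$.
\end{lemma}

\begin{proof}
Prolong $E$ slightly beyond its boundary and take a thin tubular neighborhood. This gives a closed subset $\BR^k\times[-1,\infty)\times D^{n-k-1}$ of $M$ in which $E=\BR^k\times[0,\infty)\times\{0\}$. Choose a smooth function $\mu(t,y)\ge1$ on the complement of $[0,\infty)\times\{0\}$ in $[-1,\infty)\times D^{n-k-1}$. We ask that $\mu=1$ whenever $t\le-1/2$ or $|y|\ge1/2$, and that $\int_{-1}^0\mu(t,0)\,dt=\infty$. The required map is
$$(x,t,y)\mapsto\Big(x,\ -1+\int_{-1}^t\mu(t',y)\,dt',\ y\Big).\qedhere$$
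\end{proof}

An elementary simplicial collapse removes an open simplex together with an open facet, that is, a half-space which is closed in the complement of what remains. So Lemma \ref{halfspace} has the following consequence.

\begin{lemma}\label{collapse}
Let $J\subset\BR^n$ be a finite linear simplicial complex of dimension less than $n$ which collapses to a subcomplex $J_0$. Let $Y\subset\BR^n$ be closed, with $Y\cap J\subset J_0$. Then there is a diffeomorphism $\BR^n\setminus(Y\cup J)\to\BR^n\setminus(Y\cup J_0)$ which is the identity outside any prescribed neighborhood of $J$.\qed
\end{lemma}

\noindent{\bf Cup products.} Let $X$ be a compact isolated component of the critical set of a smooth function $f$. Then $X$ is an isolated invariant set of the flow of $\nabla f/(1+|\nabla f|^2)$. Indeed, $f$ is constant on $X$ by Sard's theorem, as in \cite[Lemma 3.1]{Souto}. An orbit which stays close to $X$ has both limit sets in $X$. Hence $f$ is constant along it, and it is a point of $X$. In particular, the next lemma applies to critical continua.

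\begin{lemma}\label{cup}
Let $X$ be an isolated invariant set of a continuous flow on $\BR^n$. There are a compact neighborhood $W$ of $X$ and a compact set $F\subset W\setminus X$ such that $u\smile v=0$ for any two singular cohomology classes $u,v\in H^*(W\setminus X;\BZ)$ which vanish on $F$.
\end{lemma}

\begin{proof}
The set $X$ has an isolating block \cite{Churchill,Conley}. This is a compact neighborhood $W$ whose largest invariant subset is $X$, and for which the sets $F_+$ and $F_-$ of points leaving $W$ immediately in forward, respectively backward, time are compact. Let $\Omega_+$ and $\Omega_-$ be the sets of points of $W$ which eventually leave $W$ in forward, respectively backward, time. By Wa\.zewski's theorem \cite{Conley}, $\Omega_\pm$ is open in $W$ and the flow deformation retracts it onto $F_\pm$. Moreover $\Omega_+\cup\Omega_-=W\setminus X$.

Set $F=F_+\cup F_-$. Then $u$ lifts to $H^*(W\setminus X,\Omega_+)$ and $v$ lifts to $H^*(W\setminus X,\Omega_-)$. So their product comes from $H^*(W\setminus X,\Omega_+\cup\Omega_-)=0$.
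\end{proof}

\section{}

We now prove Theorem \ref{family}. Let $e_1,\dots,e_n$ be the standard basis of $\BR^n$, let $H$ be the hyperplane $\{x_n=0\}$, and set
$$a=\lfloor(n-1)/2\rfloor,\qquad b=n-1-a=\lfloor n/2\rfloor .$$
Thus $1\le a\le b\le n-2$. Let $K\subset[0,1]^3\times\{0\}\subset H$ be any continuum which contains $o=0$ and a second marked point $p$. We attach to $K$ a linked pair of polyhedral spheres $A$ and $B$. Linear joins are denoted by $*$.
\begin{itemize}
\item $B\subset H$ is the boundary of the cube $[-1,0]^{b+1}\times\{0\}$. It is a $b$-sphere which meets $K$ only at $o$.
\item $q$ is the center of the facet $\{x_1=-1\}$ of this cube. We set $q_\pm=q\pm e_2/10\in B$ and $v_\pm=q\pm e_n/10$.
\item $C$ is the boundary of an $a$-simplex in $H$ of diameter less than $1/10$, with barycenter $q$ and orthogonal to the facet.
\item $A=(v_+*C)\cup(v_-*C)$. This $a$-sphere is a meridian of $B$, so the two have linking number $\pm1$.
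\end{itemize}
Consider the continuum
$$Y_0=K\cup B\cup A\cup[p,v_+]\cup[p,v_-].$$
It lies in the interior of the closed ball $Q$ of radius $n$ about the origin, and it meets the line $\ell=\BR(e_1-e_2)$ only at $o$. For $j\ge1$ let
$$\rho_j(x)=2^{-j}\big(e_1-e_2+x/(10n)\big).$$
These similarities preserve $H$ and $\ell$. The balls $Q_j=\rho_j(Q)$ are disjoint and converge to the origin. We define
$$X(K)=[0,e_1-e_2]\cup\bigcup_{j\ge1}\rho_j(Y_0).$$
This is a continuum, and for fixed $p$ it depends continuously on $K$. We set $X_T=X(K_T)$. By Proposition \ref{trees}, parts (1) and (2) of Theorem \ref{family} follow from the next two claims.
\medskip

\noindent{\bf Claim 1.} {\em If $K$ contains a path from $o$ to $p$, then $X=X(K)$ is critical.}

\begin{proof}[Proof of Claim 1]
Set $Y=Y_0\cup\ell$ and
$$Y'=K\cup B\cup\ell\cup(q_+*C)\cup(q_-*C)\subset H .$$
We construct, in two steps, a diffeomorphism $\BR^n\setminus Y\to\BR^n\setminus Y'$ which is the identity outside a compact subset of $\inte Q$.

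The first step slides the segment $[p,v_+]$ to $[q_+,v_+]$. Let $\gamma:[0,1]\to K\cup B$ be a path from $p$ to $q_+$. Choose $\eta>0$ so that the closed $2\eta$-neighborhood of $K\cup B$ in $H$ misses $C$ and lies in $\inte Q$. Choose a smooth map $(s,t)\mapsto\gamma_s(t)\in H$ on $(0,1)\times[0,1]$ with
$$\gamma_s(0)=p,\qquad\gamma_s(1)=q_+,\qquad|\gamma_s(t)-\gamma(t)|<\eta s .$$
Let $\chi$ be a bump function on $H$ supported in the unit ball, with $\chi(0)=1$. Let $g_s$ be the time-one map of the time-dependent vector field
$$x\mapsto\chi\Big(\frac{x-\gamma_s(t)}{\eta s}\Big)\,\frac{\D\gamma_s(t)}{\D t}.$$
The diffeomorphism $g_s$ of $H$ depends smoothly on $s$, takes $p$ to $q_+$, and is supported in the $2\eta s$-neighborhood of $K\cup B$. Define $\Phi$ on the slab $\{0<x_n<1/10\}$ by
$$\Phi\big((1-s)x+sv_+\big)=(1-s)g_s(x)+sv_+\qquad(x\in H,\ 0<s<1),$$
and let $\Phi$ be the identity elsewhere. It fixes $A$ pointwise, because $g_s$ fixes $C$. The closure of the set of points it moves lies in $\inte Q$, and meets the boundary of the slab only in $K\cup B\cup\{v_+\}$. Hence $\Phi$ restricts to a diffeomorphism of $\BR^n\setminus(K\cup B\cup A\cup\ell)$, and it maps the open segment $(p,v_+)$ onto $(q_+,v_+)$. Doing the same below $H$, we replace $Y$ by
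$$K\cup B\cup\ell\cup v_+*(C\cup\{q_+\})\cup v_-*(C\cup\{q_-\}).$$

The second step flattens the two cones. Consider the join $J=[q_+,v_+]*C$, a linear complex of dimension $a+1<n$. It is a cone with apex $v_+$, and also a cone with apex $q_+$. Since a cone collapses to each of its subcones, $J$ collapses both to $v_+*(C\cup\{q_+\})$ and to $q_+*C$. The rest of our set meets $J$ only in $C\cup\{q_+\}$, which lies in both subcones. Two applications of Lemma \ref{collapse} therefore replace $v_+*(C\cup\{q_+\})$ by $q_+*C$. The same argument below $H$ yields $Y'$.

Now conjugate this diffeomorphism by $\rho_j$ and apply it in each ball $Q_j$. The balls accumulate only at the origin, which belongs to $X$. So we obtain a diffeomorphism
$$\Psi:\BR^n\setminus X\to\BR^n\setminus X',$$
where $X'$ is a compact subset of $H$, and $\Psi$ is the identity outside $\bigcup Q_j$. The function $\phi=x_n\circ\Psi$ has no critical points. If $x$ tends to $X$, then $\Psi(x)$ stays bounded and leaves every compact subset of $\BR^n\setminus X'$, so $\phi(x)$ tends to $0$. Setting $\phi=0$ on $X$, we conclude by Lemma \ref{smoothing}.
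\end{proof}

\noindent{\bf Claim 2.} {\em If $X=X(K)$ is an isolated invariant set of a continuous flow, then $\Hom(\check H^1(K,\{o,p\}),\BZ)\ne0$.}

\begin{proof}[Proof of Claim 2]
Let $W$ and $F$ be as in Lemma \ref{cup}. Since the origin belongs to $X$, there is $j$ with $Q_j\subset W\setminus F$. We fix this $j$, and write $K,A,B,o,p$ for their images under $\rho_j$. Set $L=A\cup B$.

Let $u\in H^b(\BR^n\setminus A)$ and $v\in H^a(\BR^n\setminus B)$ be the classes given by linking number with $A$ and with $B$. Both vanish on $\BR^n\setminus Q_j\simeq\BS^{n-1}$, because $1\le a,b\le n-2$. Hence both vanish on $F$. By Lemma \ref{cup}, the class
$$w=u\smile v\in H^{n-1}(W\setminus L)$$
restricts to zero on $W\setminus X$. So it lifts to a class $\tilde w\in H^{n-1}(W\setminus L,W\setminus X)$.

Let $\Sigma\simeq\BS^b\times\BS^a$ be the boundary of a thin regular neighborhood of $B$. On $\Sigma$, the class $u$ is the pull-back of a generator of $H^b(B)$, and $v$ takes the value $\pm1$ on the meridian $\BS^a$. Thus $\langle w,[\Sigma]\rangle=\pm1$. Evaluating $\tilde w$ gives a homomorphism
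$$\lambda:H_{n-1}(W\setminus L,W\setminus X)\to\BZ\qquad\text{with}\quad\lambda[\Sigma]=\pm1 .$$
By excision and Alexander duality \cite[VIII.7]{Dold}, the domain of $\lambda$ is
$$H_{n-1}(\BR^n\setminus L,\BR^n\setminus X)\simeq\check H^1(X,L).$$
Up to sign, duality identifies the boundary map of the triple $(\BR^n,\BR^n\setminus L,\BR^n\setminus X)$ with the coboundary $\delta:\check H^0(L)\to\check H^1(X,L)$. The regular neighborhood of $B$ represents the class in $H_n(\BR^n,\BR^n\setminus L)$ dual to the indicator function $1_B$. Hence $[\Sigma]$ corresponds to $\pm\delta(1_B)$.

Finally, there is a retraction $r:(X,L)\to(K,\{o,p\})$. It sends $A$ and the two segments joining $A$ to $p$ to the point $p$, and it sends the remainder of $X\setminus K$ to $o$. We have $r^*\delta(1_{\{o\}})=\delta(1_B)$. So $\lambda\circ r^*$ is a non-zero homomorphism $\check H^1(K,\{o,p\})\to\BZ$.
\end{proof}

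It remains to check part (3).
\medskip

\noindent{\bf Claim 3.} {\em $X_T$ has dimension $b$ and connected complement. If $n\ge5$, then removing $X_T$ from a connected open set does not change its fundamental group.}

\begin{proof}[Proof of Claim 3]
The set $X_T$ contains a $b$-sphere. It is a countable union of simplices of dimension at most $b$ and of similar copies of $K_T$. So it has dimension $b\le n-2$, and it separates no connected open set. If $n\ge5$, then $b<n-2$, and the Menger sponge has Hausdorff dimension less than $3\le n-2$. Thus $X_T$ has Hausdorff dimension less than $n-2$. Consequently, almost every translate of a smooth map of a loop or of a disc misses $X_T$, and the claim follows.
\end{proof}

This proves Theorem \ref{family}.\qed

\begin{remark}
A single solenoid already shows the phenomenon. Embed $S$ in $[0,1]^3$ with $o$ at the origin. By Lemma \ref{solenoid} and Claim 2, $X(S)$ is not critical. By Claim 1 it becomes critical when the attaching point $p$ is moved to any of the arbitrarily close points $o_j$.
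\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
A pair $(f,X)\in C^\infty(\BR^n)\times\CK(\BR^n)$ satisfies $X=\{df=0\}$ exactly when $df$ vanishes on $X$ and has no zero on any closed rational ball disjoint from $X$. This is a Borel condition, and the continua form a closed subset of $\CK(\BR^n)$. So the set of critical continua is the projection of a Borel set, and hence analytic. By Theorem \ref{family}, its preimage under the continuous map $T\mapsto X_T$ is the set of trees with an infinite branch. It is therefore complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-proper}]
A critical continuum is an isolated invariant set of a smooth flow, so the second statement follows from Theorem \ref{family}.

Properness of $f$ is a Borel condition, so the properly critical compact sets form an analytic set. Fix a ball which contains $[0,e_1-e_2]$ and all the $Q_j$. There is a proper smooth function $\phi_0\ge0$ with a single critical point $y$ which agrees with $x_n$, up to a constant, on this ball. To obtain it, compose $|x|^2$ with a diffeomorphism of $\BR^n$ which carries the ball into a small flow box, and rescale. If $T$ has an infinite branch, we use $\phi_0\circ\Psi$ in place of $x_n\circ\Psi$ in the proof of Claim 1, and find that $X_T\cup\{y\}$ is properly critical. Otherwise $X_T\cup\{y\}$ is not critical, since $X_T$ would be an isolated component of a critical set. Thus the map $T\mapsto X_T\cup\{y\}$ proves completeness.
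\end{proof}

\section{}

We turn to Theorem \ref{perfect}. The function will be built by successive refinement of cobordisms with vertical boundary.

A {\em block} is a compact connected $n$-dimensional submanifold with corners $W\subset\BR^n$, with a decomposition $\D W=\D_-W\cup\D_vW\cup\D_+W$, together with a smooth function $\phi$ without critical points on a neighborhood of $\D W$ in $W$. We require the following:
\begin{itemize}
\item $\D_-W$ and $\D_+W$ are non-empty, and $\phi$ takes constant values $\alpha<\beta$ on them;
\item $\alpha<\phi<\beta$ at all other points where $\phi$ is defined;
\item the restriction of $\phi$ to $\D_vW$ has no critical points.
\end{itemize}
We call $[\alpha,\beta]$ the {\em range} of the block.

Blocks arise as follows. Let $\phi$ be continuous near a continuum $Z$, equal to $c$ on $Z$, and smooth without critical points off $Z$. Suppose that $\phi-c$ takes both signs in every neighborhood of $Z$. Choose a small compact smooth neighborhood $P$ of $Z$ with $\D P$ transverse to $\phi^{-1}(c)$. For small $\epsilon$, the restriction of $\phi$ to $\D P$ has no critical values in $[c-\epsilon,c+\epsilon]$. The component $W$ of $P\cap\phi^{-1}[c-\epsilon,c+\epsilon]$ which contains $Z$ is then a block, with $\D_vW=W\cap\D P$. To see that $\D_\pm W\ne\emptyset$, note that $\phi|_W$ can attain a maximum larger than $c$ only on $\D_+W$, and similarly for the minimum. Thus $Z$ lies in the interior of arbitrarily small blocks with arbitrarily short range.

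\begin{proposition}\label{islands}
Let $W$ be a block with range $[\alpha,\beta]$. Let $Z_1,\dots,Z_k\subset\inte W$, with $k\ge n-1$, be disjoint compact connected smooth $n$-dimensional submanifolds with connected boundaries. There is a continuous function $\phi:W\to[\alpha,\beta]$, equal to the given one near $\D W$ and with $\alpha<\phi<\beta$ on $\inte W$, such that
\begin{enumerate}
\item $\phi$ is smooth without critical points outside $Z=\bigcup Z_i$, and
\item $\phi$ is constant on each $Z_i$, and $\phi-\phi(Z_i)$ takes both signs in every neighborhood of $Z_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize $[\alpha,\beta]=[-1,n+1]$. We call the $Z_i$ {\em islands}. We first make each island behave like a Morse critical point of prescribed index, and then let the islands absorb the true critical points.

Assign to every island an {\em index} in $\{1,\dots,n-1\}$, using each value at least once. On the boundary of an island of index $j$, choose a Morse function $g$ with exactly one local minimum and one local maximum. We take $g$ negative at its critical points of index less than $j$ and positive at the others; a self-indexing function minus $j-\frac12$ will do. Let $\phi$ be a constant $c\in(\alpha,\beta)$ on the island. On a thin outer collar with coordinates $(x,t)$, $t>0$, set
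$$\phi=c+t\,g(x),\qquad\xi=\nabla g+t\,g\,\D_t .$$
Then $\xi\phi=t(|\nabla g|^2+g^2)>0$.

The orbit of $\xi$ through $(x,t)$ stays in the collar and tends to the island in forward time exactly when the gradient line of $x$ tends to a critical point with $g<0$. The corresponding statement holds in backward time with $g>0$. Hence the orbits which tend to the island meet a level just below it in a compact set $D_-$, which is a finite union of cells of dimension at most $j-1$. The orbits which emanate from the island meet a level just above it in a compact set $D_+$, which is a finite union of cells of dimension at most $n-j-1$. Both sets are non-empty and connected. Indeed, $D_-$ is homeomorphic to the nested intersection of the backward images of $\{g\le0\}$ under the gradient flow, and $\{g\le0\}$ is connected because $g$ has only one local minimum. The case of $D_+$ is symmetric.

Extend $\phi$ to $W$ so that it is Morse outside $Z$, and extend $\xi$ to a gradient-like vector field tangent to $\D_vW$. We refer to both islands and Morse points as {\em singularities}. We may assume that they lie on distinct levels. For a Morse point, $D_-$ and $D_+$ denote the descending and ascending spheres.

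The proof of the rearrangement theorem \cite[Theorems 4.1, 4.4 and 4.8]{Milnor} uses only the compactness of the sets $D_\pm$ and the bounds on their dimensions. Namely, suppose that a singularity of index $j'$ lies directly below one of index $j\le j'$. Since
$$(n-j'-1)+(j-1)<n-1,$$
a small isotopy of an intermediate level makes $D_+$ of the lower one disjoint from $D_-$ of the upper one. Their heights can then be changed independently, by reparametrizing $\phi$ along the orbits close to these two compact sets. This changes $\phi$ only by constants near the singularities, and not at all near $\D W$. So we can arrange that all singularities of index $j$ lie on the level $\phi=j$.

Passing a singularity whose set $D_-$ is non-empty and connected does not change the set of components of the sublevel set. So only Morse points of index $0$ create components, and only Morse points of index $1$ merge them. Now $W$ is connected and $\D_-W\ne\emptyset$. Hence, if there are points of index $0$, one of them is joined by exactly one orbit to a Morse point of index $1$. After moving the two to adjacent levels, we cancel them by \cite[Theorem 5.4]{Milnor}. In this way we remove all points of index $0$ and, symmetrically, all points of index $n$.

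Let $1\le j\le n-1$. The singularities above the level $j$ have index at least $2$, so their sets $D_-$ are non-empty and connected. Those below it have index at most $n-2$, so their sets $D_+$ are non-empty and connected. As $W$ is connected, so is $\phi^{-1}[j-\epsilon,j+\epsilon]$ for all small $\epsilon$. Therefore $\phi^{-1}(j)$ is connected.

This level contains an island. Away from the singularities it is a hypersurface of dimension at least $3$, and near them it is a cone or a collar. We can thus join its singularities by smooth arcs in $\phi^{-1}(j)\cap\inte W$ with disjoint interiors, so as to form a forest in which every tree contains exactly one island. Let $\Gamma$ be the union of these arcs over all $j$. It contains all the Morse points.

Root each tree at its island. An edge leading to a leaf, with the leaf included and the other endpoint omitted, is a ray which is closed in the complement of the rest of $Z\cup\Gamma$. Applying Lemma \ref{halfspace} to one edge after another, we get a diffeomorphism
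$$\psi:W\setminus Z\to W\setminus(Z\cup\Gamma)$$
which is the identity outside a thin neighborhood of $\Gamma\setminus Z$. The function $\phi\circ\psi$ has no critical points. If $x$ tends to $Z_i$, then $\psi(x)$ accumulates only on $Z_i$ and on its tree, where $\phi=\phi(Z_i)$. So $\phi\circ\psi$ extends continuously over $Z$, with the same constant values as before. Finally, we can choose the thin neighborhood to miss the collar lines over the maximum and the minimum of each $g$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{perfect}]
Call a compact smooth $n$-dimensional submanifold $Z$ {\em adapted} if $\D Z\cap X=\emptyset$, every component of $Z$ meets $X$, and $\BR^n\setminus Z$ is connected. By Alexander duality, each component of an adapted submanifold has connected boundary.

Every non-empty clopen subset of $X$ has arbitrarily small adapted neighborhoods. To get one, take any small smooth neighborhood. Connect the components of its complement by drilling tunnels in the connected set $\BR^n\setminus X$, and then discard the components which miss $X$. Since a component of $X$ is the intersection of the clopen sets containing it, it has arbitrarily small connected adapted neighborhoods.

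Fix a component $Y$ of $X$. Choose connected adapted neighborhoods $P_0\supset P_1\supset\cdots$, each in the interior of the previous one, with $\bigcap P_i=Y$ and with $P_0$ a round ball containing $X$. Since $Y$ is not isolated, we may assume that every shell $P_i\setminus\inte P_{i+1}$ meets $X$. Set $\phi=0$ on $Y$. Define $\phi$ near each $\D P_i$ so that it equals $2^{-i}$ on $\D P_i$ and has positive outward derivative. Extend it outside $P_0$ to a function without critical points which tends to infinity. Each shell is now a block with empty vertical boundary.

Fix a shell $W$. We construct finite families $\mathcal W_m$ of disjoint blocks, each of which meets $X$, and whose interiors cover $X\cap W$. At stage $m$ the function $\phi$ will be defined, smooth and without critical points outside the interiors of these blocks and near their boundaries. Start with $\mathcal W_0=\{W\}$.

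Let $V\in\mathcal W_m$. The set $X\cap V$ is non-empty and clopen in $X$, so it has infinitely many components. Hence every sufficiently small adapted neighborhood $Z\subset\inte V$ of it has at least $n-1$ components. Extend $\phi$ over $V$ by Proposition \ref{islands}. Doing so for all $V\in\mathcal W_m$ gives a continuous function $\phi_m$ on $W$. Now enclose the components of the various sets $Z$ in disjoint blocks for $\phi_m$, lying in the interiors of the blocks of $\mathcal W_m$. We can arrange that the new blocks lie in the $2^{-m}$-neighborhood of $X$, and that their ranges have total length less than $2^{-m}$. They form $\mathcal W_{m+1}$, and we retain $\phi_m$ outside their interiors and near their boundaries.

For $m'>m$, the functions $\phi_{m'}$ and $\phi_m$ differ only inside the blocks of $\mathcal W_{m+1}$, and on each such block both take values in its range. So the $\phi_m$ converge uniformly to a continuous function $\phi$ on $W$. Near any point outside $X$ the sequence is eventually constant, so $\phi$ is smooth and has no critical points there. For every $m$ the set $\phi(X\cap W)$ is covered by the ranges of the blocks of $\mathcal W_{m+1}$, and hence it has measure zero.

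Doing this in every shell defines $\phi$ on all of $\BR^n$. It is continuous at $Y$ because $0\le\phi\le2^{-i}$ on $P_i$. The compact set $\phi(X)$ has measure zero, so it is nowhere dense. By Lemma \ref{smoothing}, $X$ is properly critical.
\end{proof}

\end{document}
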